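\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\Pathb}{\overline{\mathcal{P}}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RCb}{\overline{\mathrm{RC}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\Dt}{\overleftarrow{D}}
\newcommand{\nub}{\overline{\nu}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\Phib}{\overline{\Phi}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

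\title{Unrestricted Kostka Polynomials And\\ Gelfand--Tsetlin Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deka and Schilling proved that the paths of a given weight in a tensor product of
Kirillov--Reshetikhin crystals of type $A_{n-1}^{(1)}$ are in statistic preserving
bijection with rigged configurations whose labels are bounded below by means of
auxiliary tableaux. We give a short proof of this theorem. We show directly that such a
rigged configuration amounts to a highest weight rigged configuration together with a
Gelfand--Tsetlin pattern. As in the earlier proofs, the highest weight case is taken from
the work of Kirillov, Schilling and Shimozono. The argument needs no unrestricted version
of the box removal algorithm and no crystal structure on rigged configurations.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
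Kostka polynomials are $q$-analogs of tensor product multiplicities for $\mathfrak{sl}_n$.
They count tableaux by charge~\cite{LS}, highest weight crystal paths by
energy~\cite{NY}, and rigged configurations by cocharge~\cite{KR}. The last description
gives a fermionic formula. Kirillov, Schilling and Shimozono~\cite{KSS} extended it to
tensor products of arbitrary rectangles.

If all paths of a given weight are counted, one obtains the unrestricted Kostka
polynomials~\cite{SW}. Fermionic formulas for products of rows and for products of
columns appear in~\cite{HKKOTY}, and rigged configurations for unrestricted paths of type
$A_1^{(1)}$ appear in~\cite{Ta}. The general case is the main theorem on Kostka
polynomials in Deka's dissertation~\cite[Theorem 2.4.1]{D}, obtained jointly with
Schilling~\cite{DS}. Here the labels of a rigged configuration may be negative. They have
to respect the lower bounds attached to at least one member of a certain set of tableaux.

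Two proofs are available, and both assume the highest weight theorem of~\cite{KSS}. The
proof in~\cite{D,DS} extends the box removal algorithm of~\cite{KSS}. It repairs the lower
bound tableau case by case after each step of the algorithm and of its inverse, and then
shows that the algorithm commutes with the Kashiwara operators. Sakamoto~\cite{Sak}, who
regarded this last argument as unfinished, later supplied a full proof of the commutation.
The shorter proof, due to Schilling~\cite{S}, defines Kashiwara operators on rigged
configurations and verifies Stembridge's local axioms~\cite{St} for them. A separate
theorem then identifies the crystal they generate with the set defined by the lower
bounds~\cite[Theorems 3.7 and 4.6]{S}.

\subsection{Summary of the main results}
We prove the theorem of Deka and Schilling for all rectangles and all weights
(Theorem~\ref{thm:bij}). A path is determined by its insertion tableau and by the highest
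weight path in its component. We construct the parallel decomposition of rigged
configurations (Theorem~\ref{thm:decomp}) from the definitions. The construction rests on
one observation: the complement of a column of the lower bound tableau bounds the set of
columns in which a rigged partition must lose a box for its labels to become nonnegative.
All these boxes can be removed at once by an explicit reversible rule. Applying the rule
to the partitions numbered $k,k-1,\ldots,1$ uses up one column of the tableau and
produces one row of a Gelfand--Tsetlin pattern. The later columns are left untouched, so
nothing has to be repaired.

We quote only standard facts about crystals of tableaux (Section~\ref{sec:paths}) and the
theorem of~\cite{KSS} (Theorem~\ref{thm:KSS}), which involves neither negative labels nor
lower bound tableaux. No result of~\cite{D,DS} is used, nor is the crystal structure
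of~\cite{S}.

Several ideas come from earlier work. The reduction to highest weight elements is common
to~\cite{DS,S}. Our rule is a closed form for the highest power of Schilling's raising
operator (Section~\ref{ss:crystal}). The order in which we apply it comes from the
relation between string parameters and Gelfand--Tsetlin patterns~\cite{BZ,Li}. Hong and
Lee~\cite{HL} and Tian~\cite{Ti} applied lowering operators in this kind of order to
describe the rigged configuration model of $B(\infty)$, starting from the empty
configuration and its known crystal structure. Tian also observed in that setting that
successive boxes land in distinct columns.

Sections~\ref{sec:paths} and~\ref{sec:RC} introduce paths and rigged configurations and
reformulate the lower bounds. Section~\ref{sec:main} constructs the bijection and derives
the main theorem from three propositions. These are proved in Sections~\ref{sec:proof1}
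and~\ref{sec:proof2}.

\section{Unrestricted paths and Kostka polynomials}\label{sec:paths}

\subsection{Crystals}
Fix $n\ge2$ and put $I=\{1,\ldots,n-1\}$. Let $\epsilon_1,\ldots,\epsilon_n$ be the
standard basis of $\Z^n$, and let $\alpha_a=\epsilon_a-\epsilon_{a+1}$ and
$\Lambda_a=\epsilon_1+\cdots+\epsilon_a$. For a partition $\mu$ with at most $n$ parts,
$B(\mu)$ is the crystal of column-strict tableaux of shape $\mu$ with entries at most $n$,
and $B(\mu)_\la$ is its subset of weight $\la$. The operators $e_a,f_a$ for $a\in I$ act on
tableaux and their tensor products by the bracketing rule on row words. Put
$B^{r,s}=B((s^r))$ for $r\in I$ and $s\ge1$. Throughout,
\[
B=B^{r_N,s_N}\otimes\cdots\otimes B^{r_1,s_1},
\]
and the \textbf{multiplicity array} $L=(L_i^{(a)})$ records the number of factors equal to
$B^{a,i}$.

For $b\in B$ let $P(b)$ be the Schensted product of the factors of $b$. We use the
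standard fact that $P$ maps each connected component of $B$ isomorphically onto some
$B(\mu)$; see~\cite{BS}. In particular the component of $b$ contains exactly one element
$\overline b$ killed by all $e_a$, and its weight is the shape of $P(b)$.

\subsection{Paths and energy}
For $\la\in\Z_{\ge0}^n$ the set of \textbf{unrestricted paths} is
$\Path(B,\la)=\{b\in B\mid \wt(b)=\la\}$. The subset of \textbf{highest weight paths},
those killed by all $e_a$, is written $\Pathb(B,\la)$.

The \textbf{combinatorial $R$-matrix} is the crystal isomorphism
$B^{r,s}\otimes B^{r',s'}\to B^{r',s'}\otimes B^{r,s}$ that preserves $P$; see~\cite{Sh}.
The \textbf{local energy} $H(b\otimes b')$ counts the boxes of $P(b\otimes b')$ outside the
shape $s\Lambda_r+s'\Lambda_{r'}$. Let $R_i$ and $H_i$ act on the factors in positions $i$
and $i+1$ from the right. The \textbf{tail energy} and the \textbf{unrestricted Kostka
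polynomial} are
\[
\Dt(b)=\sum_{1\le i<j\le N}H_{j-1}R_{j-2}\cdots R_{i+1}R_i(b),
\qquad
X(B,\la)=\sum_{b\in\Path(B,\la)}q^{\Dt(b)}.
\]
Since $R$ commutes with the crystal operators and $H$ depends only on a shape, $\Dt$ is
constant on connected components. Therefore $b\mapsto(P(b),\overline b)$ is a bijection
\begin{equation}\label{eq:pathdecomp}
\Path(B,\la)\longrightarrow\bigsqcup_\mu B(\mu)_\la\times\Pathb(B,\mu)
\qquad\text{with}\qquad \Dt(b)=\Dt(\overline b).
\end{equation}

\section{Unrestricted rigged configurations and fermionic formula}\label{sec:RC}

\subsection{Unrestricted rigged configurations}
A \textbf{rigged partition} $\rho$ is a finite multiset of \textbf{strings}
$(i,x)\in\Z_{>0}\times\Z$, where $i$ is the \textbf{length} and $x$ the \textbf{label}. We
write $\rho\ge0$ if all labels are nonnegative. Put
$Q_\rho(j)=\sum_{(i,x)\in\rho}\min(i,j)$ and $|\rho|=Q_\rho(\infty)$. Here and below the
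value at $\infty$ means the value at all large integers.

For a finite set $K\subset\Z_{>0}$ and $i\ge0$ let $K(i)=|K\cap[1,i]|$. Write $K\preceq K'$
if $K(i)\le K'(i)$ for all $i$. Let $\rho\pm K$ be obtained from $\rho$ by replacing every
string $(i,x)$ with $(i,x\pm K(i))$.

Let $\nu=(\nu^{(a)})_{a\in I}$ be a sequence of rigged partitions, with
$\nu^{(0)}=\nu^{(n)}=\emptyset$. (The labels are included in our $\nu$; in~\cite{D} this
object is written $(\nu,J)$.) Its \textbf{weight} and \textbf{vacancy numbers} are
\begin{align}
\wt(\nu)&=\sum_{j}s_j\Lambda_{r_j}-\sum_{a\in I}|\nu^{(a)}|\alpha_a,\notag\\
p_i^{(a)}&=\sum_{j}\min(i,j)L_j^{(a)}+Q_{\nu^{(a-1)}}(i)+Q_{\nu^{(a+1)}}(i)
 -2Q_{\nu^{(a)}}(i).\label{eq:vac}
\end{align}
We call $\nu$ \textbf{valid} if $x\le p_i^{(a)}$ for all $a\in I$ and all
$(i,x)\in\nu^{(a)}$.

For $\la\in\Z_{\ge0}^n$ put $c_a=\la_{a+1}+\cdots+\la_n$ for $1\le a\le n$, and $c_0=c_1$.
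If $\wt(\nu)=\la$, comparing coordinates gives
\begin{equation}\label{eq:size}
|\nu^{(a)}|=c_a-\sum_js_j\max(r_j-a,0)\le c_a,
\qquad p_\infty^{(a)}=\la_a-\la_{a+1}.
\end{equation}
The second formula holds for every weight $\la\in\Z^n$.

Let $\A(\la')$ be the set of tableaux $t$ whose $a$-th column, for $a\in I$, lists in
decreasing order a subset $t_a\subset[1,c_{a-1}]$ of size $c_a$. With $t_n=\emptyset$, the
\textbf{lower bounds} attached to $t$ are
\[
M_i^{(a)}(t)=t_{a+1}(i)-t_a(i).
\]

\begin{definition}[{\cite[Definition 2.3.3]{D}}]\label{def:RC}
The set $\RC(L,\la)$ of \textbf{unrestricted rigged configurations} consists of the valid
$\nu$ of weight $\la$ for which some $t\in\A(\la')$ satisfies $M_i^{(a)}(t)\le x$ for all
$a\in I$ and all $(i,x)\in\nu^{(a)}$.
\end{definition}

One may also demand $M_i^{(a)}(t)\le p_i^{(a)}$ for the lengths $i$ that do not occur in
$\nu^{(a)}$. This gives the same set; see Remark~\ref{rem:empty}.

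For a partition $\mu$, the set $\RCb(L,\mu)$ of \textbf{highest weight rigged
configurations} consists of the valid $\nu$ of weight $\mu$ whose labels and vacancy
numbers are all nonnegative.

We now pass from the columns of $t$ to their complements. A \textbf{witness} for a
sequence $\nu$ of weight $\la$ is a sequence of finite sets
$K_0=\emptyset,K_1,\ldots,K_{n-1}\subset\Z_{>0}$ such that
\begin{equation}\label{eq:witness}
|K_a|\le\la_{a+1}\qquad\text{and}\qquad \nu^{(a)}-K_{a-1}+K_a\ge0
\qquad\text{for all $a\in I$.}
\end{equation}

\begin{lemma}\label{lem:witness}
A valid $\nu$ of weight $\la\in\Z_{\ge0}^n$ lies in $\RC(L,\la)$ if and only if it has a
witness.
\end{lemma}

\begin{proof}
By~\eqref{eq:size}, only lengths $i\le c_a$ occur in $\nu^{(a)}$. Given $t$, put
$K_a=[1,c_a]\setminus t_{a+1}$ for $0\le a<n$. Then $K_0=\emptyset$ and
$|K_a|=\la_{a+1}$ for $a\in I$. For $i\le c_a$ we have
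$M_i^{(a)}(t)=K_{a-1}(i)-K_a(i)$, so the lower bounds give~\eqref{eq:witness}.

Given a witness, let $t_{a+1}$ consist of the $c_{a+1}$ smallest positive integers outside
$K_a$, for $0\le a<n$. These lie in $[1,c_a]$ because $|K_a|\le c_a-c_{a+1}$, so
$t\in\A(\la')$. Moreover $t_{a+1}(i)=\min(i-K_a(i),c_{a+1})$. Hence for $a\in I$ and
$i\le c_a$ we have $t_a(i)=i-K_{a-1}(i)$ and
\begin{equation}\label{eq:MK}
M_i^{(a)}(t)\le K_{a-1}(i)-K_a(i).
\end{equation}
By~\eqref{eq:witness} the right side is at most $x$ for every $(i,x)\in\nu^{(a)}$.
\end{proof}

\begin{example}\label{ex:run}
Let $n=4$, $B=B^{2,2}\otimes B^{2,1}$ and $\la=(2,2,1,1)$. The sequence
\[
\nu=\bigl(\{(1,-1)\},\ \{(2,0)\},\ \{(1,-1)\}\bigr)
\]
has weight $\la$, and the vacancy numbers of its strings are $-1,1,-1$. A witness is
$K_1=\{1\}$, $K_2=\{2\}$, $K_3=\{1\}$. It yields the tableau with columns $\{4,3,2,1\}$,
$\{3,2\}$, $\{1\}$.
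\end{example}

\subsection{Fermionic formula}
Let $d_j(\rho)$ be the number of strings of $\rho$ of length at least $j$, that is, the
height of column $j$. The \textbf{cocharge} is
\[
\cc(\nu)=\cc_0(\nu)+\sum_{a\in I}\sum_{(i,x)\in\nu^{(a)}}x,\qquad
\cc_0(\nu)=\sum_{a\in I}\sum_{j\ge1}d_j(\nu^{(a)})\bigl(d_j(\nu^{(a)})-d_j(\nu^{(a+1)})\bigr).
\]
If $m_i^{(a)}$ counts the strings of length $i$ in $\nu^{(a)}$, then $\cc_0(\nu)$ is the
usual quadratic form
$\frac12\sum(\alpha_a|\alpha_b)\min(i,j)m_i^{(a)}m_j^{(b)}$. Put
\[
M(L,\la)=\sum_{\nu\in\RC(L,\la)}q^{\cc(\nu)}.
\]
Summing over the labels, with inclusion-exclusion over the tableaux, turns this into the
\textbf{fermionic formula} of~\cite{D,DS}:
\[
M(L,\la)=\sum_{\emptyset\ne S\subset\A(\la')}(-1)^{|S|+1}\sum_{\nu}q^{\cc_0(\nu)}
\prod_{m_i^{(a)}>0}q^{m_i^{(a)}M_i^{(a)}(S)}
\qbin{m_i^{(a)}+p_i^{(a)}-M_i^{(a)}(S)}{m_i^{(a)}}_q.
\]
Here $\nu$ runs over sequences of unlabeled partitions of weight $\la$, and
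$M_i^{(a)}(S)=\max_{t\in S}M_i^{(a)}(t)$. A $q$-binomial coefficient is zero if its upper
entry is smaller than its lower entry.

\section{Bijection}\label{sec:main}

Our aim is the following theorem of Deka and Schilling.

\begin{theorem}\label{thm:bij}
For every $B=B^{r_N,s_N}\otimes\cdots\otimes B^{r_1,s_1}$ with multiplicity array $L$ and
every $\la\in\Z_{\ge0}^n$, there is a bijection $\Phi:\Path(B,\la)\to\RC(L,\la)$ such that
$\cc(\Phi(b))=\Dt(b)$ for all $b$.
\end{theorem}

\begin{corollary}
$X(B,\la)=M(L,\la)$.
\end{corollary}

The highest weight theorem is stated in~\cite{KSS} for Littlewood--Richardson tableaux. We
quote it in the language of paths, as in~\cite[Theorem 3.1]{S}
and~\cite[Section 2.4.5]{D}.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
For every partition $\mu$ with at most $n$ parts there is a bijection
$\Phib:\Pathb(B,\mu)\to\RCb(L,\mu)$ such that $\cc(\Phib(b))=\Dt(b)$ for all $b$.
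\end{theorem}

\subsection{Operations on rigged partitions}
A finite set $K\subset\Z_{>0}$ is a union of maximal intervals $[u_j+1,v_j]$, where
\[
0\le u_1<v_1<u_2<v_2<\cdots<u_\ell<v_\ell.
\]
We call the $u_j$ the \textbf{left ends} and the $v_j$ the \textbf{right ends} of $K$. Let
$V_K$ consist of the strings $(v_j,0)$, and let $U_K$ consist of the strings $(u_j,0)$ with
$u_j>0$. To a pair $(\sigma,K)$, where $\sigma\ge0$ is a rigged partition, we attach two
rigged partitions by taking unions of multisets:
\begin{equation}\label{eq:slide}
\rho=(\sigma\cup V_K)-K,\qquad \rhob=(\sigma\cup U_K)+K.
\end{equation}
In passing from $\rho$ to $\rhob$, one string of length $v_j$ shrinks to length $u_j$ for
each $j$. So exactly the columns in $K$ lose a box:
\begin{equation}\label{eq:columns}
d_j(\rho)-d_j(\rhob)=\begin{cases}1&\text{if $j\in K$,}\\0&\text{otherwise,}\end{cases}
\qquad\quad Q_\rho(i)-Q_{\rhob}(i)=K(i).
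\end{equation}

\begin{example}
For $K=\{1,3,4\}$ and $\sigma=\{(5,1),(3,0)\}$ we get
\[
\rho=\{(5,-2),(4,-3),(3,-2),(1,-1)\},\qquad \rhob=\{(5,4),(3,2),(2,1)\}.
\]
\end{example}

Call a rigged partition $\rho$ \textbf{raisable} if $\rho+K'\ge0$ for some finite set $K'$.

\begin{prop}\label{prop:slide}\mbox{}
\begin{enumerate}
\item The map $(\sigma,K)\mapsto\rho$ is a bijection onto the set of raisable rigged
partitions. We have $\rho+K\ge0$, and $K\preceq K'$ whenever $\rho+K'\ge0$.
\item The map $(\sigma,K)\mapsto(\rhob,|K|)$ is a bijection onto the set of all pairs
$(\rhob,m)$ with $\rhob\ge0$ and $m\in\Z_{\ge0}$. We have $\rhob-K\ge0$, and $K'\preceq K$
whenever $\rhob-K'\ge0$ and $|K'|\le|K|$.
\end{enumerate}
\end{prop}

The proof, in Section~\ref{sec:proof1}, includes explicit formulas for $K$.

\subsection{Operations on rigged configurations}
\begin{definition}
Suppose that $\nu^{(a)}=\rho$ is raisable and comes from the pair $(\sigma,K)$. Define
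$E_a\nu$ by replacing $\nu^{(a)}$ with $\rhob$ and $\nu^{(a\pm1)}$ with $\nu^{(a\pm1)}-K$.
We say that $E_a$ \textbf{uses} the set $K$.
\end{definition}

\begin{prop}\label{prop:E}
The map $\nu\mapsto(E_a\nu,|K|)$ is a bijection from the set of valid $\nu$ with
$\nu^{(a)}$ raisable onto the set of pairs $(\nub,m)$ such that
\[
\text{$\nub$ is valid},\qquad \nub^{(a)}\ge0,\qquad 0\le m\le\wt(\nub)_a-\wt(\nub)_{a+1}.
\]
Moreover $\wt(E_a\nu)=\wt(\nu)+|K|\alpha_a$ and $\cc(E_a\nu)=\cc(\nu)$.
\end{prop}

This is also proved in Section~\ref{sec:proof1}.

\subsection{Bijection}
For $1\le k\le n$ and $\la\in\Z_{\ge0}^n$, let $\RC_k(L,\la)$ be the set of valid $\nu$ of
weight $\la$ that have a witness with $K_0=\cdots=K_{k-1}=\emptyset$. In particular
$\nu^{(a)}\ge0$ for $a<k$. By Lemma~\ref{lem:witness}, $\RC_1(L,\la)=\RC(L,\la)$.

For $k<n$, let $\Gamma_k(\la)$ be the set of $\mu\in\Z_{\ge0}^n$ that have the same sum as
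$\la$, agree with $\la$ in the positions beyond $k+1$, and satisfy
\[
\mu_1\ge\la_1\ge\mu_2\ge\la_2\ge\cdots\ge\mu_k\ge\la_k\ge\mu_{k+1}.
\]

\begin{prop}\label{prop:sweep}
For $1\le k<n$ the map $S_k=E_1E_2\cdots E_k$, in which $E_k$ acts first, is a well-defined
cocharge preserving bijection
\[
S_k:\RC_k(L,\la)\longrightarrow\bigsqcup_{\mu\in\Gamma_k(\la)}\RC_{k+1}(L,\mu).
\]
\end{prop}

The proof is in Section~\ref{sec:proof2}. Iterating gives the counterpart
of~\eqref{eq:pathdecomp}.

\begin{theorem}\label{thm:decomp}
For every $\la\in\Z_{\ge0}^n$ there is a bijection
\[
\Psi:\RC(L,\la)\longrightarrow\bigsqcup_\mu B(\mu)_\la\times\RCb(L,\mu),
\qquad \nu\longmapsto(T,\nub),
\]
with $\cc(\nu)=\cc(\nub)$. Here $\nub=S_{n-1}\cdots S_1\nu$, and the letters $1,\ldots,k$
of $T$ fill the shape given by the first $k$ entries of $\wt(S_{k-1}\cdots S_1\nu)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sweep}, an element of $\RC(L,\la)$ is equivalent to a chain of
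weights $\la=\mu^1,\mu^2,\ldots,\mu^n=\mu$ with $\mu^{k+1}\in\Gamma_k(\mu^k)$, together
with an element of $\RC_n(L,\mu)$ of the same cocharge. The last $n-k$ entries of $\mu^k$
are those of $\la$. The conditions on the chain say precisely that the truncations
$(\mu^k_1,\ldots,\mu^k_k)$ form a Gelfand--Tsetlin pattern with nonnegative entries and row
sums $\la_1+\cdots+\la_k$. Thus $\mu$ is a partition, and the chains ending at $\mu$
correspond to the tableaux in $B(\mu)_\la$.

Finally, $\RC_n(L,\mu)$ consists of the valid sequences of weight $\mu$ with nonnegative
labels. Their vacancy numbers are nonnegative by Lemma~\ref{lem:vacancy} below, applied
with $K=\emptyset$. Hence $\RC_n(L,\mu)=\RCb(L,\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bij}}
Define
\[
\Phi(b)=\Psi^{-1}\bigl(P(b),\Phib(\overline b)\bigr).
\]
This is a composition of the bijections in~\eqref{eq:pathdecomp}, Theorem~\ref{thm:KSS}
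and Theorem~\ref{thm:decomp}, and
$\cc(\Phi(b))=\cc(\Phib(\overline b))=\Dt(\overline b)=\Dt(b)$.\qed

\begin{example}
For the rigged configuration of Example~\ref{ex:run} the computation is as follows.
\[
\begin{array}{l|ccc|c|l}
 &a=1&a=2&a=3&\text{weight}&\text{row of the pattern}\\ \hline
\nu&(1,-1)&(2,0)&(1,-1)&(2,2,1,1)&(2)\\
S_1\nu&\emptyset&(2,-1)&(1,-1)&(3,1,1,1)&(3,1)\\
S_2S_1\nu&\emptyset&(1,0)&(1,-1)&(3,2,0,1)&(3,2,0)\\
S_3S_2S_1\nu&\emptyset&\emptyset&\emptyset&(3,3,0,0)&(3,3,0,0)
\end{array}
\]
Hence
\[
T=\begin{array}{|c|c|c|}\hline1&1&2\\ \hline2&3&4\\ \hline\end{array}
\qquad\text{and}\qquad
\Phi^{-1}(\nu)=\begin{array}{|c|c|}\hline1&1\\ \hline2&3\\ \hline\end{array}
\otimes\begin{array}{|c|}\hline2\\ \hline4\\ \hline\end{array}\,.
\]
Both statistics equal $0$. The same pair appears in~\cite[Section 2.4.3]{D}.
\end{example}

\subsection{Crystal operators on unrestricted rigged configurations}\label{ss:crystal}
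This subsection is not needed for the proof. It shows that $\Phi$ is the same map as the
earlier bijections.

The operator $\tilde e_a$ of~\cite[Definition 3.3]{S} takes a shortest string $(i,x)$ of
smallest negative label in $\nu^{(a)}$ to $(i-1,x+1)$. It raises the labels of the other
strings of length at least $i$ in $\nu^{(a)}$ by $2$, and lowers the labels of such strings
in $\nu^{(a\pm1)}$ by $1$. If $\nu^{(a)}$ comes from $(\sigma,K)$ with $K\ne\emptyset$, the
selected string is $(\max K,-|K|)$. By~\eqref{eq:slide}, the resulting rigged partition
has the set $K\setminus\{\max K\}$ and the same $\rhob$. By induction $E_a$ is the highest
power of $\tilde e_a$.

Now consider a tableau in which every letter $a\le k$ lies in row $a$. By the bracketing
rule, the highest powers of $e_k,\ldots,e_1$, applied in this order, replace each letter
$k+1$ by the index of its row. So the procedure of Theorem~\ref{thm:decomp}, carried out on
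a path $b$, returns $(P(b),\overline b)$. Consequently any weight preserving extension of
$\Phib$ that intertwines $e_a$ with $\tilde e_a$ equals $\Phi$. This covers the bijection
of~\cite{S} and, by the commutation theorem of~\cite{Sak}, the algorithmic bijection
of~\cite{D,DS}.

\section{Proof of Propositions~\ref{prop:slide} and~\ref{prop:E}}\label{sec:proof1}

The functions $i\mapsto K(i)$ are exactly the bounded functions on $\Z_{\ge0}$ that vanish
at $0$ and have all increments in $\{0,1\}$. The condition on increments is preserved by
finite maxima and minima. We write $z_+=\max(z,0)$.

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Let $\rho$ and $\rhob$ come from $(\sigma,K)$. Clearly $\rho+K\ge0$ and $\rhob-K\ge0$. For
any finite set $K'$, the difference $g(i)=K'(i)-K(i)$ weakly decreases on each interval
$[u_j,v_j]$ and weakly increases elsewhere. So its minimum is attained at $0$ or at a right
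end of $K$, and its maximum is attained at a left end of $K$ or at $\infty$. Also $g(0)=0$.

If $\rho+K'\ge0$, the strings $(v_j,-K(v_j))$ of $\rho$ give $g(v_j)\ge0$, so
$K\preceq K'$. If $\rhob-K'\ge0$ and $|K'|\le|K|$, the strings $(u_j,K(u_j))$ of $\rhob$
give $g(u_j)\le0$, and $g(\infty)\le0$, so $K'\preceq K$. These extremal properties show
that $K$ is determined by $\rho$, and also by $(\rhob,|K|)$. Then $\sigma$ is determined
by~\eqref{eq:slide}, so both maps are injective.

Let $\rho$ be raisable, so that $x\ge-i$ for each of its strings. The formula
\[
K(j)=\max\bigl(\{0\}\cup\{-x-(i-j)_+\mid(i,x)\in\rho\}\bigr)
\]
defines a finite set $K$ with $\rho+K\ge0$. At a right end $v$ we have
$K(v-1)<K(v)=K(v+1)$. A term attaining the maximum at $v$ must therefore increase from
$v-1$ to $v$ and not from $v$ to $v+1$. Hence it comes from a string with $i=v$ and
$x=-K(v)$. Thus $\rho+K=\sigma\cup V_K$ for some $\sigma\ge0$.

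Similarly, let $\rhob\ge0$ and $m\ge0$. The formula
\[
K(j)=\min\bigl(\{m,j\}\cup\{x+(j-i)_+\mid(i,x)\in\rhob\}\bigr)
\]
defines a set $K$ of size $m$ with $\rhob-K\ge0$. At a left end $u>0$ we have
$K(u-1)=K(u)<K(u+1)$. A term attaining the minimum at $u$ must increase from $u$ to $u+1$
and not from $u-1$ to $u$. Hence it comes from a string with $i=u$ and $x=K(u)$. Thus
$\rhob-K=\sigma\cup U_K$ for some $\sigma\ge0$.
\end{proof}

The next lemma takes care of the upper bounds on the labels.

\begin{lemma}\label{lem:vacancy}
Let $W:\Z_{\ge0}\to\Z$ be concave and eventually constant, with $W(0)=0$. Let $\rho$ and
$\rhob$ come from $(\sigma,K)$, and put $p=W-2Q_\rho$ and $\overline p=W-2Q_{\rhob}$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $x\le p(i)$ for all $(i,x)\in\rho$;
\item[(b)] $x\le\overline p(i)$ for all $(i,x)\in\rhob$, and $|K|\le\overline p(\infty)$.
\end{enumerate}
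When they hold, $p(i)+K(i)\ge0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:columns} we may put
\[
h(i)=p(i)+K(i)=\overline p(i)-K(i)=W(i)-Q_\rho(i)-Q_{\rhob}(i).
\]
Both (a) and (b) require $y\le h(i)$ for all $(i,y)\in\sigma$, so assume this. What remains
of (a) is that $h\ge0$ at the right ends of $K$. What remains of (b) is that $h\ge0$ at the
left ends and at $\infty$. Both hold if $h\ge0$ everywhere. We show that both fail
otherwise.

Suppose that $\min h<0$, and let $Z$ be a maximal interval on which the minimum is
attained. Then $Z$ contains neither $0$ nor the length of a string of $\sigma$. The second
difference $h(i+1)-2h(i)+h(i-1)$ is at most the total number of strings of length $i$ in
$\rho$ and $\rhob$. For $i\in Z$ this number is $1$ if $i$ is an end of $K$, and $0$
otherwise. Since $h$ is integer valued, the sum of the second differences over $Z$ is at
least $2$ if $Z$ is finite, and at least $1$ if $Z$ is infinite.

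If $Z$ is finite, it therefore contains two consecutive ends of $K$, that is, a left end
and a right end. If $Z$ is infinite, then $h(\infty)<0$, and $Z$ contains the last end of
$K$, which is a right end. In either case both (a) and (b) fail.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
If validity is ignored, Proposition~\ref{prop:slide} shows that $\nu\mapsto(E_a\nu,|K|)$ is
a bijection onto the pairs $(\nub,m)$ with $\nub^{(a)}\ge0$ and $m\ge0$. The weight changes
by $|K|\alpha_a$ by~\eqref{eq:columns}. Also by~\eqref{eq:columns}, the vacancy numbers
$p_i^{(a\pm1)}$ drop by $K(i)$, exactly as the labels do. So the upper bounds in the
partitions other than the $a$-th are unaffected. For the $a$-th partition apply
Lemma~\ref{lem:vacancy}, with $W$ the sum of the first three terms of~\eqref{eq:vac}. Since
$\overline p(\infty)=\wt(\nub)_a-\wt(\nub)_{a+1}$, this gives the stated bijection.

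It remains to check the cocharge. For a rigged partition $\tau$ put
\[
\langle K,\tau\rangle=\sum_{j\in K}d_j(\tau)=\sum_{(i,x)\in\tau}K(i).
\]
For $\tau=\nu^{(a\pm1)}$, the term $-\sum_jd_j(\nu^{(a)})d_j(\tau)$ rises by
$\langle K,\tau\rangle$, while the sum of the labels of $\tau$ drops by the same amount.
The term $\sum_jd_j(\nu^{(a)})^2$ drops by
$\sum_{j\in K}(d_j(\rho)+d_j(\rhob))=\langle K,\rho\rangle+\langle K,\rhob\rangle$.
By~\eqref{eq:slide} the sum of the labels of the $a$-th partition rises by the same amount.
\end{proof}

\section{Proof of Proposition~\ref{prop:sweep}}\label{sec:proof2}

Write $\mu=\la+\sum_{a=1}^km_a\alpha_a$ and $m_0=0$, so that $\mu_a=\la_a+m_a-m_{a-1}$ for
$a\le k$ and $\mu_{k+1}=\la_{k+1}-m_k$. Then $\mu\in\Gamma_k(\la)$ if and only if
\begin{gather}
0\le m_1\le\cdots\le m_k\le\la_{k+1},\label{eq:A}\\
\la_a\ge\mu_{a+1}\quad\text{for $1\le a\le k$.}\label{eq:B}
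\end{gather}

In a computation $\nub=E_1\cdots E_k\nu$, let $E_a$ use the set $C_a$ of size $m_a$ and
change the $a$-th rigged partition from $\rho_a$ to $\rhob_a$. Put $C_0=C_{k+1}=\emptyset$.
By the definition of $E_a$,
\begin{equation}\label{eq:book}
\nu^{(a)}=\rho_a+C_{a+1},\qquad \nub^{(a)}=\rhob_a-C_{a-1}\quad(1\le a\le k),
\qquad \nub^{(k+1)}=\nu^{(k+1)}-C_k,
\end{equation}
and the later partitions do not change. Just after $E_a$ has acted, the entries of the
weight in positions $a$ and $a+1$ are $\la_a+m_a$ and $\mu_{a+1}$. So the upper bound on
$m_a$ in Proposition~\ref{prop:E} is exactly the inequality in~\eqref{eq:B}.

\medskip\noindent\textbf{The map $S_k$.}
Let $\nu\in\RC_k(L,\la)$ have the witness $(\emptyset,\ldots,\emptyset,K_k,\ldots,K_{n-1})$.
Since $\nu^{(k)}+K_k\ge0$, the operator $E_k$ is defined, and $C_k\preceq K_k$ by
Proposition~\ref{prop:slide}(1). For $a=k-1,\ldots,1$ in turn we have
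$\rho_a+C_{a+1}=\nu^{(a)}\ge0$, so $E_a$ is defined and $C_a\preceq C_{a+1}$. Thus
\[
C_1\preceq C_2\preceq\cdots\preceq C_k\preceq K_k,
\]
which gives~\eqref{eq:A}. By Proposition~\ref{prop:E}, $\nub$ is valid, has the same
cocharge as $\nu$, and its weight $\mu$ satisfies~\eqref{eq:B}.

For $a\le k$, the relations $\rhob_a-C_a\ge0$ and $C_{a-1}\preceq C_a$ give
$\nub^{(a)}\ge0$. If $k+1<n$, the relations $\nu^{(k+1)}-K_k+K_{k+1}\ge0$ and
$C_k\preceq K_k$ give $\nub^{(k+1)}+K_{k+1}\ge0$. Hence
$(\emptyset,\ldots,\emptyset,K_{k+1},\ldots,K_{n-1})$ is a witness for $\nub$, and
$\nub\in\RC_{k+1}(L,\mu)$.

\medskip\noindent\textbf{The inverse of $S_k$.}
Let $\mu\in\Gamma_k(\la)$, and let $\nub\in\RC_{k+1}(L,\mu)$ have the witness
$(\emptyset,\ldots,\emptyset,K_{k+1},\ldots,K_{n-1})$. The weight $\mu$ determines
$m_1,\ldots,m_k$. We undo $E_1,\ldots,E_k$ in this order, using sets of these sizes.

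When $E_a$ is reached, the $a$-th rigged partition is $\rhob_a=\nub^{(a)}+C_{a-1}\ge0$,
and~\eqref{eq:B} holds. By Proposition~\ref{prop:E} the step can be undone in exactly one
way, and the result is valid. Since $\rhob_a-C_{a-1}\ge0$ and $m_{a-1}\le m_a$,
Proposition~\ref{prop:slide}(2) gives $C_{a-1}\preceq C_a$.

We arrive at a valid $\nu$ of weight $\la$, and it is the only possible preimage of $\nub$.
For $a<k$, the relations $\rho_a+C_a\ge0$ and $C_a\preceq C_{a+1}$ give $\nu^{(a)}\ge0$.
Furthermore $|C_k|\le\la_{k+1}$ by~\eqref{eq:A}, and $\nu^{(k)}+C_k=\rho_k+C_k\ge0$. If
$k+1<n$, then $\nu^{(k+1)}-C_k+K_{k+1}=\nub^{(k+1)}+K_{k+1}\ge0$. Hence
$(\emptyset,\ldots,\emptyset,C_k,K_{k+1},\ldots,K_{n-1})$ is a witness for $\nu$, and
$\nu\in\RC_k(L,\la)$.\qed

\begin{remark}\label{rem:empty}
The construction also settles the convention mentioned after Definition~\ref{def:RC}. Given
$\nu\in\RC(L,\la)$, let $K_k$ be the set used by $E_k$ in the step $S_k$ of
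Theorem~\ref{thm:decomp}, and let $K_0=\emptyset$. When that step begins, the $k$-th rigged
partition is $\nu^{(k)}-K_{k-1}$ and its vacancy numbers are $p_i^{(k)}-K_{k-1}(i)$. So
these sets form a witness by~\eqref{eq:A}, and Lemma~\ref{lem:vacancy} gives
$K_{k-1}(i)-K_k(i)\le p_i^{(k)}$ for all $i$. By~\eqref{eq:MK}, the corresponding tableau
$t$ satisfies $M_i^{(k)}(t)\le p_i^{(k)}$ for $0\le i\le c_k$. For $i\ge c_k$ the left side
weakly decreases and the right side weakly increases, so the inequality holds for all $i$.
\end{remark}

\end{document}
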